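\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremA}{Proposition}
\renewcommand{\thetheoremA}{\Alph{theoremA}}
\newtheorem*{conjecture}{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\newtheorem{question}{}[subsection]
\numberwithin{equation}{section}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\DD}{\mathbb{D}}
\newcommand{\eps}{\varepsilon}
\newcommand{\mI}{\mathbf{I}}
\newcommand{\mU}{\mathbf{U}}
\newcommand{\mX}{\mathbf{X}}
\newcommand{\Char}{\operatorname{Char}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\tr}{\operatorname{tr}}

\title{Muirhead systems and their characteristic varieties}
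\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove the conjecture of G\"orlach, Lehn and Sattelberger on Muirhead's system for the function ${}_1F_1$ of an $m\times m$ matrix argument: the characteristic variety of its Weyl closure is the union of the conormal bundles of all flats of the arrangement $x_i=0$, $x_i=x_j$. The proof works for every $\beta>0$ and covers the systems for ${}_0F_1$ and ${}_2F_1$. Using the method of Bryc and Letac for Meixner matrix ensembles, we show that in the elementary symmetric functions the $m$ equations already generate a holonomic and Weyl closed ideal. We also find the exact parameters for which the Weyl closure is the annihilator of ${}_1F_1$.
\end{abstract}

\maketitle

\section{Introduction}

The classical function ${}_1F_1(a;c;x)$ solves Kummer's equation $xf''+(c-x)f'-af=0$, whose only finite singular point is $x=0$. Its extension to symmetric $m\times m$ matrices \cite{Herz} occurs as the Laplace transform of the matrix beta law, and in the distribution function of the largest eigenvalue of a Wishart matrix \cite{Mu82}. Muirhead \cite{Mu70} showed that, as a function of the eigenvalues $x_1,\dots,x_m$, it is annihilated by the operators
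\begin{equation}\label{Mu}
g_i=x_i\partial_i^2+(c-x_i)\partial_i+\frac12\sum_{j\ne i}\frac{x_j}{x_i-x_j}(\partial_i-\partial_j)-a,\qquad 1\le i\le m.
\end{equation}
Hashiguchi, Numata, Takayama and Takemura \cite{HNTT} based their numerical method for the largest eigenvalue on these equations.

In 2020 G\"orlach, Lehn and Sattelberger \cite{GLS} asked for a full description of the singularities of this system. Let $D=\CC[x]\langle\partial\rangle$ be the Weyl algebra and let $R=\CC(x)\langle\partial\rangle$. The Muirhead ideal $I$ is the left ideal of $D$ generated by the operators $\prod_{j\neq i}(x_i-x_j)\,g_i$. Its Weyl closure is $W(I)=D\cap RI$. The characteristic variety $\Char W(I)$ is the set of points $(x,\xi)\in\CC^{2m}$ at which the principal symbols of all elements of $W(I)$ vanish. A flat of a hyperplane arrangement is a non-empty intersection of some of its hyperplanes, the whole space included.

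\begin{conjecture}[{\cite[Conjecture 6.2]{GLS}}]
The variety $\Char W(I)$ is the union of the conormal bundles of the flats of the arrangement $\{x_i=0\}$, $\{x_i=x_j\}$. In particular, the number of its irreducible components is the Bell number $B_{m+1}$.
\end{conjecture}

It is proved in \cite{GLS} that this arrangement is the singular locus, so that the zero section and the conormal bundles of the hyperplanes do occur. That paper also bounds the variety from above by a union of linear spaces, some of which have dimension larger than $m$, and reports computations for small $m$. We know of no later progress on the conjecture.

The problem is no harder in the following setting, where $\beta=1,2,4$ correspond to real, complex and quaternionic matrices.

\begin{definition}\label{Def}
Let $k=\beta/2>0$ and $\gamma\in\CC$. Let $\alpha\neq0$ be a polynomial of degree at most $2$ without a double zero, and let $\tau$ be a polynomial of degree at most $1$. The Muirhead system with these data consists of the operators
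\begin{equation}\label{gi}
g_i=\alpha(x_i)\partial_i^2+\tau(x_i)\partial_i+\gamma+k\sum_{j\ne i}\frac{\alpha(x_i)\partial_i-\alpha(x_j)\partial_j}{x_i-x_j},\qquad 1\le i\le m.
\end{equation}
We define $I$ and $W(I)$ as above. We call the system \emph{admissible} if
\begin{equation}\label{adm}
b_z:=\tau(z)/\alpha'(z)\notin\{0,-1,-2,\dots\}\quad\text{for every zero $z$ of $\alpha$}.
\end{equation}
\end{definition}

The main examples are the following, with $b=c-k(m-1)$.
\begin{enumerate}
\item The data $\alpha=t$, $\tau=b-t$, $\gamma=-a$ give the system for ${}_1F_1(a;c)$, which is \eqref{Mu} when $\beta=1$. It is admissible whenever $c$ is not a pole of the series ${}_1F_1$.
\item The data $\alpha=t$, $\tau=b$, $\gamma=-1$ give the system for ${}_0F_1(c)$.
\item The data $\alpha=t(1-t)$, $\tau=b-(a_1+a_2+1-k(m-1))t$, $\gamma=-a_1a_2$ give the system for ${}_2F_1(a_1,a_2;c)$.
\end{enumerate}
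For general $\beta$ these systems appear in \cite{Kaneko}. Some condition like \eqref{adm} is needed. For $m=1$ and $a=c=0$ the operator \eqref{Mu} is $x(\partial^2-\partial)$, and its Weyl closure has no singular point.

We will prove the conjecture for every $m$ and every admissible system (Theorem \ref{T1}). We will also describe $W(I)$ itself (Theorem \ref{T2} and Corollary \ref{C2}), and decide when it contains every equation satisfied by ${}_1F_1$ (Theorem \ref{T3}).

The method comes from the work of Bryc and Letac \cite{BL} on a different question. They turn a quadratic regression property of a rotation invariant random matrix into one matrix-valued differential equation for a function $f$ built from its Laplace transform. The second order part $\Psi(f'')(\mI)$ of this equation has a matrix square as its symbol. They expand the equation in the gradients of the elementary symmetric functions, obtain scalar equations with polynomial coefficients, and solve them for $2\times2$ matrices. In the eigenvalues, their system is \eqref{gi} with $\alpha=1$.

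We use this in two ways. First, the equation $\Psi(f'')(\mI)=0$ is what any Muirhead system looks like under magnification at a repeated eigenvalue where $\alpha\neq0$. A single solution of it, given by a Laplace transform, then detects a whole conormal space. Second, after the expansion of \cite{BL} the symbol becomes a divisibility condition on the square of a polynomial. This allows us to reduce the Weyl closure to the $2\times2$ case solved there. The elementary symmetric functions had been used earlier by James \cite{James} and Muirhead \cite{Mu70} to study power series solutions.

Section \ref{S2} introduces the magnified systems, and Section \ref{S3} gives the solutions that we need. The conjecture is proved in Section \ref{S4}. Section \ref{S5} treats the system in the elementary symmetric functions, and Section \ref{S6} the annihilator of ${}_1F_1$. Section \ref{S7} contains two by-products and some questions.

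\section{Tangent systems}\label{S2}

Let $\mathcal A$ be the arrangement of the hyperplanes $x_i=x_j$ and $x_i=z$, where $z$ runs over the zeros of $\alpha$. Let $\Omega$ be its complement in $\CC^m$. For $S\subset\{1,\dots,m\}$ we put $\partial_S=\prod_{i\in S}\partial_i$.

The first result is known for the classical systems \cite{HNTT,IKO}. We give the short computation in the generality of Definition \ref{Def}.

\begin{proposition}\label{Prank}
The $2^m$ operators $\partial_S$ form a basis of $R/RI$ over $\CC(x)$. On a ball in $\Omega$, the equations $g_if=0$ have exactly one holomorphic solution with prescribed values of all $\partial_Sf$ at a given point.
\end{proposition}

\begin{proof}
Write $\alpha_i=\alpha(x_i)$, $\tau_i=\tau(x_i)$, $\vartheta_i=\alpha_i\partial_i$ and $w_{ij}=1/(x_i-x_j)$. Then $g_i=A_i+k\sum_{j\neq i}B_{ij}$, where $A_i=\alpha_i\partial_i^2+\tau_i\partial_i+\gamma$ and $B_{ij}=B_{ji}=w_{ij}(\vartheta_i-\vartheta_j)$. We claim that
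\begin{equation}\label{comm}
[g_i,g_j]=k\rho_{ij}(g_i-g_j),\qquad \rho_{ij}=\alpha''/2-(\alpha_i+\alpha_j)w_{ij}^2 .
\end{equation}
Operators in disjoint variables commute, so it suffices to check
\begin{align}
[A_1-A_2,B_{12}]&=\rho_{12}(A_1-A_2),\label{c1}\\
[B_{13}-B_{23},B_{12}]+[B_{13},B_{23}]&=\rho_{12}(B_{13}-B_{23}).\label{c2}
\end{align}
Both sides of each identity change sign when $1$ and $2$ are exchanged.

Put $w=w_{12}$. By Taylor's formula, $\rho_{12}=w\alpha_1'-2w^2\alpha_1$. The left side of \eqref{c1} has no constant term and no term $\partial_1\partial_2$. Its coefficient of $\partial_1^2$ is $\rho_{12}\alpha_1$. Its coefficient of $\partial_1$ is
\[
2w^3\alpha_1\Big(\alpha_1-\alpha_2-\frac{\alpha_1'}{w}+\frac{\alpha''}{2w^2}\Big)-w^2(\tau_1+\tau_2)\alpha_1+w(\tau_1\alpha_1'-\alpha_1\tau').
\]
The first term is zero because $\deg\alpha\le2$. The rest equals $\rho_{12}\tau_1$ because $\deg\tau\le1$. This proves \eqref{c1}.

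Both sides of \eqref{c2} are combinations of $\vartheta_1-\vartheta_3$ and $\vartheta_2-\vartheta_3$. On the left, the coefficient of $\vartheta_1-\vartheta_3$ is
\[
w_{13}\big(-(\alpha_1+\alpha_2)w_{12}^2+\alpha_1w_{12}w_{13}-\alpha_2w_{12}w_{23}+\alpha_3w_{13}w_{23}\big).
\]
The last three terms in the bracket form the second divided difference of $\alpha$, which is $\alpha''/2$. This proves \eqref{c2}.

The operator $\tilde g_i=\alpha_i^{-1}g_i$ is $\partial_i^2$ plus terms of order at most one. By \eqref{comm}, $[\tilde g_i,\tilde g_j]$ is a combination of $\tilde g_i$ and $\tilde g_j$ with coefficients in $\CC(x)$. Hence $\partial_j^2\tilde g_i-\partial_i^2\tilde g_j$ is a combination of $\tilde g_i$ and $\tilde g_j$ with coefficients of order at most one. By Buchberger's criterion the $\tilde g_i$ form a Gr\"obner basis of $RI$, and the first assertion follows. Reducing $\partial_i\partial_S$ by the $\tilde g_j$ gives an integrable first order system for the vector $(\partial_Sf)_S$, with coefficients holomorphic in $\Omega$. This gives the second assertion; see \cite[\S1.4]{SST}.
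\end{proof}

The next lemma is an analytic form of the Gr\"obner deformations of \cite{SST}. It spares us any discussion of resonances and logarithmic terms.

\begin{lemma}\label{Llim}
Let $g_i^\eps$, $1\le i\le m$, be operators of the form $\partial_i^2+(\text{order}\le1)$ on a ball in $\CC^m$. Assume that their coefficients are holomorphic in $(\eps,y)$ for $|\eps|$ small. Assume also that, for $\eps\neq0$, the system $g_i^\eps f=0$ has solutions with arbitrary values of the $\partial_Sf$ at the center.

Let $P^\eps$ be operators of bounded order whose coefficients converge locally uniformly to those of $P^0$ as $\eps\to0$. If $P^\eps$ annihilates all solutions of the system $(g_i^\eps)$ for $\eps\ne0$, then $P^0$ annihilates all solutions of the system $(g_i^0)$.
\end{lemma}

\begin{proof}
Replace $\partial_i^2$ repeatedly by lower order terms. This shows that, for every $\eps$ including $0$, the vector $(\partial_Sf)_S$ of a solution satisfies a linear first order system with coefficients holomorphic in $(\eps,y)$. Given a solution $f^0$ for $\eps=0$, let $f^\eps$ be the solution with the same values of the $\partial_Sf$ at the center. Integration along radii shows that $f^\eps\to f^0$ locally uniformly. So $P^0f^0=\lim P^\eps f^\eps=0$.
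\end{proof}

Now fix $x^0\in\CC^m$. The \emph{blocks} of $x^0$ are the level sets of the map $i\mapsto x_i^0$. We call a block \emph{pinned} if the common value of its coordinates is a zero of $\alpha$, and \emph{free} otherwise. For $i$ in a block $J$, put
\begin{align}
L_i&=\partial_i^2+k\sum_{j\in J\setminus\{i\}}\frac{\partial_i-\partial_j}{y_i-y_j}&&\text{if $J$ is free},\label{Li}\\
K_i&=y_i\partial_i^2+b_z\partial_i+k\sum_{j\in J\setminus\{i\}}\frac{y_i\partial_i-y_j\partial_j}{y_i-y_j}&&\text{if $J$ is pinned at $z$}.\label{Ki}
\end{align}
The derivatives here are taken in $y$. The functions $L_if$ are the diagonal entries of the matrix $\Psi(f'')(\mI)$ of \cite{BL} at a diagonal argument.

\begin{proposition}\label{Ptan}
Let $\omega\in\{1,2\}$. Substitute $x_i=x_i^0+\eps y_i$ in the free blocks and $x_i=x_i^0+\eps^\omega y_i$ in the pinned blocks. Then, as $\eps\to0$,
\begin{align*}
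\eps^2g_i/\alpha(x_i)&\to L_i&&\text{if $i$ is in a free block},\\
\eps^\omega g_i/\alpha'(z)&\to K_i+\sum_{J\ \mathrm{free}}c_{z,J}\sum_{j\in J}\partial_j&&\text{if $i$ is in the block pinned at $z$}.
\end{align*}
The $c_{z,J}$ are constants, and they are zero if $\omega=2$. After division by the leading coefficients, Lemma \ref{Llim} applies on any ball whose closure avoids the hyperplanes $y_i=y_j$ ($i\neq j$ in one block) and $y_i=0$ ($i$ pinned).
\end{proposition}

\begin{proof}
Let $i$ be free. In $g_i$, the terms $\alpha_i\partial_i^2$ and $B_{ij}$ with $j$ in the block of $i$ have size $\eps^{-2}$, and they give $L_i$. All other terms are $O(\eps^{-1})$.

Let $i$ be pinned at $z$, so that $\alpha_i=\alpha'(z)\eps^\omega y_i+O(\eps^{2\omega})$. The terms $\alpha_i\partial_i^2$, $\tau_i\partial_i$ and $B_{ij}$ with $j$ in the block of $i$ have size $\eps^{-\omega}$, and they give $K_i$. For $j$ in another pinned block, $B_{ij}=O(1)$. For $j$ free,
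\[
B_{ij}=\eps^{-1}\frac{\alpha(x_j^0)}{x_j^0-z}\,\partial_j+O(1),
\]
and this coefficient depends only on the block of $j$.

The normalized coefficients are holomorphic at $\eps=0$. For small $\eps\neq0$ the ball is mapped into $\Omega$, where Proposition \ref{Prank} applies.
\end{proof}

We call the limit system the \emph{tangent system} at $x^0$.

\section{Examples of tangent solutions}\label{S3}

We need solutions that satisfy as few equations with constant coefficients as possible. They are modeled on the random projection of rank one used in \cite{BL}, whose diagonal has a density proportional to $\prod t_i^{k-1}$ on the simplex. The Euler integrals below are of a classical type, compare \cite{Kaneko}.

Let $G(s,y)$ be any branch of $\prod_{j=1}^r(y_j-s)^{-k}$. For a block $\{1,\dots,r\}$, direct differentiation gives
\begin{equation}\label{Euler}
L_iG=k\,\partial_s\frac{G}{y_i-s},\qquad K_iG=k\big(s\,\partial_s+k+1-b_z\big)\frac{G}{y_i-s}.
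\end{equation}

\subsection{Free blocks}

\begin{proposition}\label{Pfree}
For every $r\ge1$, the system $L_1h=\dots=L_rh=0$ has a local solution whose annihilator in $\CC[\partial]$ is generated by $\partial_1+\dots+\partial_r$.
\end{proposition}

\begin{proof}
For $r=1$ take $h=1$. For $r\ge2$ we work in the domain $\Im y_1<0<\Im y_2,\dots,\Im y_r$. With principal branches and $\mathrm i=\sqrt{-1}$, let
\[
G(s,y)=\big(-\mathrm i(s-y_1)\big)^{-k}\prod_{j=2}^r\big(\mathrm i(s-y_j)\big)^{-k},\qquad s\in\RR .
\]
Fix a point $y^*$ of the domain and put
\[
h(y)=\int_\RR\big(G(s,y)-G(s,y^*)\big)\,ds .
\]
The integrand and its derivatives in $y$ are $O(|s|^{-rk-1})$. So \eqref{Euler} gives $L_ih=0$, and the identity $\sum_j\partial_jG=-\partial_sG$ gives $\sum_j\partial_jh=0$.

In the integral for $\partial_1h$, write each factor with $j\geq2$ by means of the formula $\zeta^{-k}=\Gamma(k)^{-1}\int_0^\infty e^{-t\zeta}t^{k-1}dt$, valid for $\Re\zeta>0$. Then integrate over $s$ first. By Fourier inversion, for $T>0$,
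\[
\int_\RR e^{-\mathrm iTs}\big(-\mathrm i(s-y_1)\big)^{-k-1}ds=\frac{2\pi T^ke^{-\mathrm iTy_1}}{\Gamma(k+1)} .
\]
Thus, with a constant $C\neq0$,
\[
\partial_1h=C\int_{(0,\infty)^{r-1}}e^{\mathrm i\sum_{j\ge2}t_j(y_j-y_1)}\,(t_2+\dots+t_r)^k\prod_{j\ge2}t_j^{k-1}\,dt .
\]
Suppose that $Q(\partial)h=0$. By the uniqueness theorem for Laplace transforms, $Q(-\mathrm i\sum t_j,\mathrm it_2,\dots,\mathrm it_r)=0$ for all positive $t_j$. So $Q(\xi)$ is divisible by $\xi_1+\dots+\xi_r$.
\end{proof}

\subsection{Pinned blocks}

\begin{proposition}\label{Ppin}
If $b=b_z\notin\{0,-1,\dots\}$, then the system $K_1h=\dots=K_rh=0$ has a local solution whose annihilator in $\CC[\partial]$ is zero.
\end{proposition}

\begin{proof}
If $b\neq1$, take $h=\prod y_j^{1-b}$. The exponent is not a non-negative integer. So the derivatives of $h$ are non-zero multiples of distinct monomials, and they are linearly independent.

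If $b=1$, put, for $\Re y_j>0$,
\[
h(y)=\int_0^\infty s^{k-1}\Big(\prod_{j=1}^r(y_j+s)^{-k}-(1+s)^{-rk}\Big)ds .
\]
By \eqref{Euler} with $s$ replaced by $-s$, the operator $K_i$ maps the integrand to
\[
k\,\partial_s\Big(s^k(y_i+s)^{-1}\prod_j(y_j+s)^{-k}\Big).
\]
The function in the brackets vanishes at $0$ and at $\infty$, so $K_ih=0$. Moreover, with $C\ne0$,
\[
\partial_1h=C\int_{(0,\infty)^r}e^{-\sum t_jy_j}\,t_1(t_1+\dots+t_r)^{-k}\prod_jt_j^{k-1}\,dt .
\]
Hence $Q(\partial)h=0$ implies $Q=0$.
\end{proof}

\subsection{Blocks of size one and two}\label{S33}

For the smallest blocks we determine all equations with polynomial coefficients. For a free block $\{1,2\}$ we use the coordinates $v=y_1+y_2$ and $u=(y_1-y_2)^2$. In them,
\begin{equation}\label{pair}
L_1+L_2=2\big(\partial_v^2+4u\partial_u^2+(2+4k)\partial_u\big),\qquad \frac{L_1-L_2}{y_1-y_2}=8\,\partial_v\partial_u .
\end{equation}
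This is the homogeneous $2\times2$ system solved in \cite[Section 5]{BL}. Put $\chi_\lambda(y)=y^\lambda$ for $\lambda\neq0$, and $\chi_0(y)=\log y$. The three \emph{elementary systems} are:
\begin{enumerate}
\item the operator $\partial_y^2$, with solutions $1$ and $y$;
\item the operator $y\partial_y^2+b\partial_y$ for $b\notin\{0,-1,\dots\}$, with solutions $1$ and $\chi_{1-b}(y)$;
\item the two operators \eqref{pair}, with solutions $1$, $v$, $(1+2k)v^2-u$ and $\chi_{1/2-k}(u)$.
\end{enumerate}

\begin{lemma}\label{Lelem}
Let $G_1^0,\dots,G_m^0$ be the operators of several elementary systems in disjoint sets of variables. Let $Q$ be an operator of order at most $n$ with polynomial coefficients. If $Q$ annihilates all products of the solutions listed above, then $Q=\sum A_lG_l^0$, where the $A_l$ have polynomial coefficients and order at most $n-2$.
\end{lemma}

\begin{proof}
Call an operator \emph{reduced} for one of the three systems if it has the respective form
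\begin{gather*}
a_0(y)+a_1(y)\partial_y,\qquad a_0(y)+a_1(y)\partial_y+\sum_{j\ge2}c_j\partial_y^j,\\
a_0(u,v)+a_1(u,v)\partial_v+a_2(u,v)\partial_u+a_3(u,v)\partial_u^2+\sum_{j\ge3}c_j(v)\partial_u^j .
\end{gather*}
Here all coefficients are polynomials, and in the second case the $c_j$ are constants. The symbols of the reduced monomials span the ring of symbols modulo the symbols of the system. In the third case this holds because the ideal $(\zeta_v\zeta_u,\ \zeta_v^2+4u\zeta_u^2)$ contains $u\zeta_u^3$. By induction on the order, $Q=\sum A_lG_l^0+Q'$, where the $A_l$ are as in the statement and $Q'$ is a linear combination of products of reduced monomials.

A reduced operator that annihilates the listed solutions of its own system is zero. Indeed, the polynomial solutions give $a_0=a_1=0$ in the first case, $a_0=0$ in the second, and $a_0=a_1=a_2=0$ in the third. The remaining solution is $\chi_\lambda$ with $\lambda\notin\{1,2,\dots\}$. Its derivative of order $j\ge1$ is a non-zero multiple of the power with exponent $\lambda-j$. The remaining terms of the operator therefore produce distinct powers, and they all vanish.

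So the reduced monomials of each system are linearly independent as linear maps on the span of its solutions. The same is then true of their tensor products. Since $Q'$ annihilates all products of solutions, $Q'=0$.
\end{proof}

\section{The characteristic variety}\label{S4}

We can now settle the conjecture.

\begin{theorem}\label{T1}
For an admissible Muirhead system, $\Char W(I)$ is the union of the conormal bundles of the flats of $\mathcal A$. Equivalently, its fiber over any point $x^0\in\CC^m$ is
\begin{equation}\label{fiber}
\Big\{\xi\in\CC^m:\ \sum_{i\in J}\xi_i=0\ \text{ for every free block $J$ of $x^0$}\Big\}.
\end{equation}
The inclusion of $\Char W(I)$ in this union holds also without admissibility.
\end{theorem}

The two formulations agree because \eqref{fiber} is the conormal space of the smallest flat through $x^0$. For $\alpha=t$ the flats correspond to the partitions of $\{0,1,\dots,m\}$. This gives the following.

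\begin{corollary}
The conjecture of G\"orlach, Lehn and Sattelberger is true for all $m\geq1$, all $a\in\CC$ and all $c\notin\frac{m-1}2-\{0,1,2,\dots\}$.
\end{corollary}

\subsection{Proof of Theorem \ref{T1}}

For the upper bound we use Dunkl operators to replace the system by a first order one, an idea of Matsuo \cite{Matsuo}. Logarithmic vector fields then bound the characteristic variety in the usual way. Let $s_{ij}\in S_m$ be the transposition of $i$ and $j$. We quote the following from \cite{Dunkl}.

\begin{theoremA}\label{PA}
The elements $T_i=\partial_i+k\sum_{j\ne i}(x_i-x_j)^{-1}(1-s_{ij})$ of $R\rtimes S_m$ commute with each other.
\end{theoremA}

It is immediate that $sT_is^{-1}=T_{s(i)}$ for $s\in S_m$, and that for a polynomial $h$,
\begin{equation}\label{Th}
[T_i,h]=\partial_ih+k\sum_{j\ne i}\frac{h-s_{ij}h}{x_i-x_j}\,s_{ij}\ \in\ \CC[x]\rtimes S_m .
\end{equation}

The group $S_m$ permutes the $g_i$, so $\mathcal E=R/RI$ is a module over $R\rtimes S_m$. The class $f$ of $1$ is fixed by $S_m$, and $Df\cong D/W(I)$. Put $Y_i=\alpha(x_i)T_i$, and for a polynomial $\psi$ of one variable put
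\[
\theta_\psi=\sum_i\psi(x_i)\alpha(x_i)\partial_i .
\]

\begin{proposition}\label{Plat}
Let $E\subset\mathcal E$ be the $\CC[x]$-span of all elements $Y_{i_1}\cdots Y_{i_n}f$, $n\geq0$. Then $E$ is spanned by the $2^m$ such elements with $i_1<\dots<i_n$, and $E$ is stable under every $\theta_\psi$.
\end{proposition}

\begin{proof}
Proposition \ref{PA} and \eqref{Th} give
\begin{equation}\label{YY}
[Y_i,Y_j]=-k\,\frac{\alpha(x_i)-\alpha(x_j)}{x_i-x_j}\,(Y_i-Y_j)s_{ij}.
\end{equation}
Since $f$ is invariant, $Y_if=\alpha(x_i)\partial_if$. Applying $Y_i$ once more and using $g_if=0$, we get
\begin{equation}\label{Y2}
Y_i^2f=(\alpha'-\tau)(x_i)\,Y_if-\gamma\,\alpha(x_i)f .
\end{equation}

Let $E_n$ be the $\CC[x]$-span of the words of length at most $n$ applied to $f$. It is stable under $S_m$, and $Y_iE_n\subset E_{n+1}$ by \eqref{Th}. By \eqref{YY}, reordering a word of length $n$ changes the corresponding element by an element of $E_{n-1}$. If the word has a repeated letter, we move both copies to the right, and \eqref{Y2} shows that the element lies in $E_{n-1}$. This proves the first assertion.

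The module $E$ is stable under the $Y_i$ and under $S_m$. The second assertion therefore follows from the identity
\[
\theta_\psi=\sum_i\psi(x_i)Y_i-k\sum_{i<j}\frac{(\psi\alpha)(x_i)-(\psi\alpha)(x_j)}{x_i-x_j}\,(1-s_{ij}).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{T1}]
Let $D_n$ be the space of operators in $D$ of order at most $n$. Since $E$ is finitely generated over $\CC[x]$, the spaces $D_nE$ form a good filtration of $DE$. For $P\in D_n$ and $e\in E$ we have
\[
\theta_\psi Pe=P\theta_\psi e+[\theta_\psi,P]e\in D_nE .
\]
So the symbol $\sum_i(\psi\alpha)(x_i)\xi_i$ annihilates the graded module, and it vanishes on the characteristic variety of $DE$. That variety contains the characteristic variety of the submodule $Df$ \cite[Chapter 2]{HTT}. Given a free block $J$ of $x^0$, choose $\psi$ so that $(\psi\alpha)(x_i^0)$ is $1$ for $i\in J$ and $0$ for $i\notin J$. This shows that the fiber of $\Char W(I)$ over $x^0$ is contained in \eqref{fiber}.

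For the converse, let $P\in W(I)$ have order $n$ and principal symbol $\pi(x,\xi)$. A polynomial multiple of $P$ lies in $I$, so $P$ annihilates all local solutions in $\Omega$. Substitute $x=x^0+\eps y$. Then $\eps^nP$ tends to the operator $\pi(x^0,\partial_y)$, which has constant coefficients. By Lemma \ref{Llim} and Proposition \ref{Ptan} with $\omega=1$, this operator annihilates every solution of the tangent system.

Let $h=\prod_Jh_J$, where $J$ runs over the blocks of $x^0$ and $h_J$ is the function of $(y_i)_{i\in J}$ given by Proposition \ref{Pfree} or Proposition \ref{Ppin}. For a free block $J$, the operator $\sum_{j\in J}\partial_j$ annihilates $h$. So the terms with $c_{z,J}$ drop out, and $h$ solves the tangent system.

The factors of $h$ depend on disjoint variables, so the module $\CC[\partial]h$ is the tensor product of the modules generated by the $h_J$. Hence the annihilator of $h$ in $\CC[\partial]$ is generated by the sums $\sum_{j\in J}\partial_j$ with $J$ free. It contains $\pi(x^0,\partial)$, so $\pi(x^0,\cdot)$ vanishes on \eqref{fiber}. As $P$ was arbitrary, \eqref{fiber} lies in the fiber of $\Char W(I)$.
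\end{proof}

\section{The system in the elementary symmetric functions}\label{S5}

Let $\sigma_1,\dots,\sigma_m$ be the elementary symmetric functions of $x$. We put $\sigma_0=1$, and $\sigma_r=0$ for $r<0$ or $r>m$. Write $\nabla_r=\partial/\partial\sigma_r$, and let $D_\sigma\subset R_\sigma$ be the analogues of $D\subset R$ in these variables. Let
\[
p(t)=\prod_{i=1}^m(t-x_i),\qquad e_r(t)=\sum_{l=0}^{r-1}\sigma_l(-t)^{r-1-l}.
\]
Then $\partial\sigma_r/\partial x_i=e_r(x_i)$, and $e_1,\dots,e_m$ form a basis of the polynomials of degree less than $m$. This is the basis of gradients used in \cite[Section 4]{BL}.

Since $\sigma_r$ is affine in each $x_i$, we have
\[
\partial_i=\sum_re_r(x_i)\nabla_r,\qquad \partial_i^2=\sum_{r,s}e_r(x_i)e_s(x_i)\nabla_r\nabla_s .
\]
Next let $\psi\in\CC[\sigma][t]$, for instance $\psi=\alpha e_r$. The sum over $j\neq i$ of $(\psi(x_i)-\psi(x_j))/(x_i-x_j)$ is the value at $t=x_i$ of
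\[
\sum_{j=1}^m\frac{\psi(t)-\psi(x_j)}{t-x_j}-\psi'(t)\ \in\ \CC[\sigma][t].
\]
After reduction modulo $p$ we obtain unique operators $\DD_1,\dots,\DD_m\in D_\sigma$ such that
\begin{equation}\label{gD}
g_i=\sum_{j=1}^me_j(x_i)\,\DD_j .
\end{equation}
Their principal symbols $q_j(\sigma,\eta)$ are determined by
\begin{equation}\label{symb}
\sum_jq_j\,e_j(t)\equiv\alpha(t)\varphi_\eta(t)^2\pmod{p(t)},\qquad\varphi_\eta=\sum_r\eta_re_r .
\end{equation}

For example, for ${}_1F_1$ the product formula for $e_re_s$ in \cite[Section 4]{BL} and the identity $te_r=\sigma_r-e_{r+1}$ give
\begin{multline*}
\DD_j=\Big(\sum_{r,s\ge j}-\sum_{r,s<j}\Big)\sigma_{r+s-j}\nabla_r\nabla_s+\big(c-k(j-1)\big)\nabla_j\\
+\nabla_{j-1}-\delta_{j1}\Big(a+\sum_r\sigma_r\nabla_r\Big),
\end{multline*}
where $1\le r,s\le m$ and $\nabla_0=0$; compare \cite{Mu70}. The proofs below use only \eqref{gD} and \eqref{symb}.

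We stratify the space of monic polynomials $p$ by the multiplicities of the roots, keeping track of which roots are zeros of $\alpha$. A stratum is \emph{nodal} if the roots at zeros of $\alpha$ are simple and all other roots are simple or double. Let $I_\sigma\subset D_\sigma$ be the left ideal generated by the $\DD_j$.

\begin{theorem}\label{T2}
For every Muirhead system, $I_\sigma$ is holonomic. If the system is admissible, then:
\begin{enumerate}
\item[(i)] $I_\sigma$ is Weyl closed, that is, $D_\sigma\cap R_\sigma I_\sigma=I_\sigma$;
\item[(ii)] the ideal of principal symbols of $I_\sigma$ is the complete intersection $(q_1,\dots,q_m)$;
\item[(iii)] the components of the characteristic variety are the conormal varieties of the nodal strata. For ${}_1F_1$ there are $m+1$ of them.
\end{enumerate}
\end{theorem}

This describes the Weyl closure in the original variables. The monomials $x^\nu$ with $0\le\nu_i\le m-i$ form a basis of $\CC[x]$ over $\CC[\sigma]$. So the chain rule writes each $P\in D$ uniquely as $\sum_\nu x^\nu P_\nu$ with $P_\nu\in D_\sigma$.

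\begin{corollary}\label{C2}
For an admissible system, $P\in W(I)$ if and only if $P_\nu\in I_\sigma$ for all $\nu$.
\end{corollary}

\begin{proof}
We have $R=\bigoplus_\nu x^\nu R_\sigma$. The matrix $(e_j(x_i))$ in \eqref{gD} is invertible over $\CC(x)$, so $RI=\bigoplus_\nu x^\nu R_\sigma I_\sigma$. Now apply Theorem \ref{T2}(i).
\end{proof}

\subsection{Proof of Theorem \ref{T2}}

Let $\mathfrak q=(q_1,\dots,q_m)\subset\CC[\sigma,\eta]$.

\begin{proposition}\label{Pci}
The ideal $\mathfrak q$ is a complete intersection of dimension $m$. Its associated primes correspond to the nodal strata, and each of them defines the closure of a vector bundle over its stratum.
\end{proposition}

\begin{proof}
By \eqref{symb}, the zero set $V$ of $\mathfrak q$ is given by the condition that $p$ divides $\alpha\varphi_\eta^2$. For fixed $p$, the vector $\eta$ is equivalent to the collection of the first $\mu$ Taylor coefficients of $\varphi_\eta$ at each root of $p$, where $\mu$ is the multiplicity of that root. The divisibility condition leaves $\lfloor\mu/2\rfloor$ of them free if $\alpha\neq0$ at the root, and $\lceil\mu/2\rceil$ if $\alpha=0$ there.

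So $V$ is a vector bundle over each stratum, and each stratum is irreducible. A root of the first kind can move, and it contributes $1+\lfloor\mu/2\rfloor$ to the dimension of the total space. This is at most $\mu$, with equality only for $\mu\le2$. A root of the second kind contributes $\lceil\mu/2\rceil$. This is at most $\mu$, with equality only for $\mu=1$.

Thus the total space has dimension $m$ over the nodal strata, and smaller dimension over the others. Since $V$ is defined by $m$ equations in $\CC^{2m}$, all its components have dimension at least $m$. So $\mathfrak q$ is a complete intersection. By Macaulay's unmixedness theorem it has no embedded primes.
\end{proof}

The next result transfers Lemma \ref{Lelem} from the tangent system to the system itself.

\begin{proposition}\label{Ploc}
Let the system be admissible, and let $\sigma^0$ lie in a nodal stratum. Let $P\in D_\sigma\cap R_\sigma I_\sigma$ have order $n$ and principal symbol $\pi$. Then $h\pi\in\mathfrak q$ for some $h\in\CC[\sigma]$ with $h(\sigma^0)\neq0$.
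\end{proposition}

\begin{proof}
Let $x^0$ lie over $\sigma^0$. Its blocks are free singletons, pinned singletons and free pairs. We attach to them coordinates with weights, and operators, as follows. We write $\tilde g_i=g_i/\alpha(x_i)$.
\begin{itemize}
\item For a free singleton $\{i\}$, take $x_i-x_i^0$ with weight $1$, and the operator $\tilde g_i$.
\item For a singleton $\{i\}$ pinned at $z$, take $x_i-z$ with weight $2$, and the operator $g_i/\alpha'(z)$.
\item For a free pair $\{i,j\}$, take $v=x_i+x_j-2x_i^0$ with weight $1$ and $u=(x_i-x_j)^2$ with weight $2$. The operators are $\tilde g_i+\tilde g_j$ and $(\tilde g_i-\tilde g_j)/(x_i-x_j)$.
\end{itemize}
A factorization of $p$ into coprime monic factors depends holomorphically on $p$. So these functions are local coordinates on the $\sigma$-space, centered at $\sigma^0$. Let $\mathcal O$ be the ring of convergent power series in them, with maximal ideal $\mathfrak m$.

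Call the operators $G_1,\dots,G_m$. By \eqref{gD} they are combinations of the $\DD_j$, with coefficients that are holomorphic and symmetric in each pair. These coefficients therefore lie in $\mathcal O$. The matrix they form is invertible at $\sigma^0$, because a polynomial of degree less than $m$ is determined by its values at the roots of $p$ and its derivatives at the double roots. So the symbols of the $G_l$ generate $\mathfrak q\,\mathcal O[\eta]$.

Give each derivative the negative of the weight of its variable. A non-zero operator with coefficients in $\mathcal O$ has a homogeneous part of lowest weight, its initial form, which has polynomial coefficients. Under the substitution of Proposition \ref{Ptan} with $\omega=2$, the initial form is the limit of the operator multiplied by a suitable power of $\eps$. That proposition and \eqref{pair} show that the initial forms $G_l^0$ of the $G_l$ are the operators of elementary systems in disjoint variables.

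Let $P'\ne0$ be an operator of order at most $n$ with coefficients in $\mathcal O$, which annihilates all local solutions near $\sigma^0$. By Lemma \ref{Llim}, its initial form annihilates all solutions of the tangent system. By Lemma \ref{Lelem}, this initial form equals $\sum A_lG_l^0$ with $A_l$ of order at most $n-2$. Taking homogeneous parts, we may assume that each $A_lG_l^0$ has the weight of the initial form. Then $P'-\sum A_lG_l$ has order at most $n$, annihilates all local solutions, and has only terms of larger weight.

Start with $P'=P$ and repeat this step. For every $N$ we get $P=\sum A_l^{(N)}G_l+P_N$, where the $A_l^{(N)}$ have order at most $n-2$, and $P_N$ has order at most $n$ and coefficients in $\mathfrak m^N$. Hence
\[
\pi\in\mathfrak q\,\mathcal O[\eta]+\mathfrak m^N\mathcal O[\eta]\qquad\text{for all }N.
\]
Apply Krull's intersection theorem to the finitely generated $\mathcal O$-module of forms of degree $n$ in $\eta$. It gives $\pi\in\mathfrak q\,\mathcal O[\eta]$. The assertion follows because $\mathcal O$ is faithfully flat over the local ring of $\CC[\sigma]$ at $\sigma^0$.
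\end{proof}

\begin{proof}[Proof of Theorem \ref{T2}]
The characteristic variety of $I_\sigma$ lies in the zero set of $\mathfrak q$. So $I_\sigma$ is holonomic by Proposition \ref{Pci}.

Now let the system be admissible, and let $P\in D_\sigma\cap R_\sigma I_\sigma$ have order $n$ and principal symbol $\pi$. Let $\mathfrak p$ be an associated prime of $\mathfrak q$, and choose $\sigma^0$ in the corresponding nodal stratum. The polynomial $h$ of Proposition \ref{Ploc} is not in $\mathfrak p$, since $(\sigma^0,0)$ is a zero of $\mathfrak p$. So $\pi$ lies in the $\mathfrak p$-primary component of $\mathfrak q$. This holds for every $\mathfrak p$, and therefore $\pi\in\mathfrak q$, which proves (ii).

We can now subtract from $P$ an element of $I_\sigma$ with the same principal symbol. Induction on $n$ gives (i).

The components of the characteristic variety of a holonomic module are conic Lagrangian varieties, hence the conormal varieties of their projections \cite{HTT}. So (iii) follows from (ii) and Proposition \ref{Pci}. For $\alpha=t$, a nodal stratum is determined by the number $d$ of double roots and the multiplicity $\mu\in\{0,1\}$ of the root $0$. There is one such pair for each value $2d+\mu\in\{0,\dots,m\}$.
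\end{proof}

\section{The annihilator of ${}_1F_1$}\label{S6}

A particular solution may satisfy more equations than the general one. In this section $\beta=1$, the system is \eqref{Mu}, and
\[
\Pi=\{j/2-n:\ j=0,\dots,m-1,\ n=0,1,2,\dots\}.
\]
This is the set of poles of $\Gamma_m(a)=\pi^{m(m-1)/4}\prod_{j=0}^{m-1}\Gamma(a-j/2)$. We write $F_{a,c}={}_1F_1(a;c;\cdot)$.

\begin{theorem}\label{T3}
Let $c\notin\Pi$. The annihilator of $F_{a,c}$ in $D$ equals $W(I)$ if and only if $a\notin\Pi$ and $c-a\notin\Pi$. In that case the module $D\cdot F_{a,c}$ has rank $2^m$ and the characteristic variety given in Theorem \ref{T1}, and the annihilator of $F_{a,c}$ in $D_\sigma$ is $I_\sigma$.
\end{theorem}

The largest eigenvalue of a Wishart matrix with $n\ge m$ degrees of freedom leads to $a=(m+1)/2$ and $c-a=n/2$. These parameters satisfy the condition. So no first order system with rational coefficients for this function of $m$ variables can have size smaller than the $2^m$ used in \cite{HNTT}.

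We use the following classical facts, see \cite{Herz} and \cite[Sections 7.3--7.5]{Mu82}.

\begin{theoremA}\label{PB}
The function $F_{a,c}(\mX)$ is holomorphic in $(a,c,\mX)$ for $c\notin\Pi$, and it is annihilated by the operators \eqref{Mu}. If the real parts of $a$ and $c-a$ exceed $(m-1)/2$, then
\[
F_{a,c}(\mX)=\frac{\Gamma_m(c)}{\Gamma_m(a)\Gamma_m(c-a)}\int_{0<\mU<\mI}e^{\tr\mX\mU}\det(\mU)^{a'}\det(\mI-\mU)^{c'}\,d\mU,
\]
where $a'=a-(m+1)/2$ and $c'=c-a-(m+1)/2$.
\end{theoremA}

The next lemma says that, under a strong exponential tilt, the matrix beta law concentrates at a projection.

\begin{lemma}\label{Lind}
If $\Re a'\ge0$ and $\Re c'\ge0$, then the functions $\partial_SF_{a,c}$ are linearly independent over $\CC(x)$.
\end{lemma}

\begin{proof}
Write $F=F_{a,c}$. Let $x\in\RR^m$ have non-zero coordinates, and let $S=\{i:x_i>0\}$. We claim that, for every $T\subset\{1,\dots,m\}$,
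\begin{equation}\label{ratio}
\lim_{t\to\infty}\frac{(\partial_TF)(tx)}{F(tx)}=\begin{cases}1&\text{if }T\subset S,\\0&\text{otherwise.}\end{cases}
\end{equation}
The operator $\partial_T$ inserts the factor $\prod_{i\in T}\mU_{ii}\in[0,1]$ into the integral. List the indices in $S$ first, and substitute
\[
\mU=\begin{bmatrix}\mI-A/t&B/\sqrt t\\B^*/\sqrt t&C/t\end{bmatrix}.
\]
Then
\begin{align*}
\det\mU&=t^{|S|-m}\det(\mI-A/t)\det\big(C-B^*(\mI-A/t)^{-1}B\big),\\
\det(\mI-\mU)&=t^{-|S|}\det(\mI-C/t)\det\big(A-B(\mI-C/t)^{-1}B^*\big).
\end{align*}
The domain of integration lies in the region $A>BB^*$, $C>B^*B$, and exhausts it as $t\to\infty$. Remove the factor $e^{t\sum_{i\in S}x_i}$ and the powers of $t$. The integrand for $F$ then converges pointwise to
\[
\exp\Big(-\sum_{i\in S}x_iA_{ii}-\sum_{j\notin S}|x_j|C_{jj}\Big)\det(C-B^*B)^{a'}\det(A-BB^*)^{c'}.
\]
It is dominated by the modulus of this limit, because $\Re a',\Re c'\geq0$.

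In the variables $A-BB^*$, $C-B^*B$ and $B$, the integral of the limit factors into two multivariate gamma integrals and a Gaussian integral. So it converges absolutely and is not zero. The inserted factor tends to the right side of \eqref{ratio}, and the claim follows by dominated convergence.

Now suppose that $\sum_Tr_T\,\partial_TF=0$ with polynomials $r_T$ that are not all zero. Let $d$ be the largest of their degrees, and let $\bar r_T$ be the homogeneous part of $r_T$ of degree $d$. Evaluate at $tx$, divide by $t^dF(tx)$ and use \eqref{ratio}. We get $\sum_{T\subset S}\bar r_T=0$ on an open orthant, hence identically. This holds for every $S$, so all $\bar r_T$ vanish, which is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T3}]
Let $Q$ be an orthogonally invariant polynomial on symmetric matrices. Define $Q(\partial_\mX)$ by $Q(\partial_\mX)e^{\tr\mX\mU}=Q(\mU)e^{\tr\mX\mU}$. By the chain rule, it acts on functions of the eigenvalues as an operator $Q^{\rm rad}\in R$, with poles only on the hyperplanes $x_i=x_j$. If $Q$ is homogeneous, then $Q^{\rm rad}$ equals $Q(\diag(\partial_1,\dots,\partial_m))$ plus terms of lower order, whose coefficients are homogeneous of negative degree.

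Proposition \ref{PB} and analytic continuation give, for $c\notin\Pi$,
\begin{equation}\label{contig}
\begin{aligned}
\det(\partial_\mX)F_{a,c}&=\prod_{j=0}^{m-1}\frac{a-j/2}{c-j/2}\;F_{a+1,c+1},\\
\det(\mI-\partial_\mX)F_{a,c}&=\prod_{j=0}^{m-1}\frac{c-a-j/2}{c-j/2}\;F_{a,c+1}.
\end{aligned}
\end{equation}

Suppose that $a\notin\Pi$ and $c-a\notin\Pi$. When we iterate \eqref{contig}, none of the constants vanishes. So $R\cdot F_{a,c}$ contains $F_{a+n,c+2n}$ for all $n\geq0$. Taking $n$ large and using Lemma \ref{Lind}, we see that $R\cdot F_{a,c}$ has dimension at least $2^m$ over $\CC(x)$. It is a quotient of $R/RI$, which has dimension $2^m$. So the annihilator of $F_{a,c}$ in $R$ is $RI$. The condition $c\notin\Pi$ makes the system admissible, and the assertions follow from Theorems \ref{T1} and \ref{T2}.

Suppose next that $a\in\Pi$ or $c-a\in\Pi$. By \eqref{contig}, for some $n$ the function $F_{a,c}$ is annihilated by $Q^{\rm rad}$, where $Q(\mU)=\det(\mU)^n$ or $Q(\mU)=\det(\mI-\mU)^n$, respectively. It suffices to show that $Q^{\rm rad}\notin RI$.

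Fix $x^0\in\Omega$ and substitute $x=x^0/\eps+y$. As $\eps\to0$, the operator $g_i/x_i$ tends to $\partial_i^2-\partial_i$, and $Q^{\rm rad}$ tends to $\prod_i\partial_i^n$ or to $\prod_i(1-\partial_i)^n$. The limit system has the solutions $e^{y_1+\dots+y_m}$ and $1$. The first is not annihilated by the first limit operator, and the second is not annihilated by the second. By Lemma \ref{Llim}, $Q^{\rm rad}$ does not annihilate all solutions of \eqref{Mu}. So it is not in $RI$.
\end{proof}

\section{Additional observations}\label{S7}

\subsection{The Muirhead ideal before closure}

It is known that $I$ itself need not be holonomic, see \cite{GLS}. Here is a short reason, valid for all $m\ge4$, which should be compared with Theorem \ref{T2}.

Let $Z$ be the line $x_1=\dots=x_m$, with ideal $\mathfrak n\subset\CC[x]$. In the generator $\prod_{j\ne i}(x_i-x_j)g_i$, the second order coefficient lies in $\mathfrak n^{m-1}$, and the other coefficients lie in $\mathfrak n^{m-2}$. For $m\geq4$, moving the coefficients to the right of the derivatives shows that $I\subset D\mathfrak n$. So the characteristic variety of $I$ contains $Z\times\CC^m$, which has dimension $m+1$.

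\subsection{Repeated eigenvalues}

The first order system of \cite{HNTT} is singular where eigenvalues coincide. Noro \cite{Noro} derived equations on such regions by computer algebra. Proposition \ref{Plat} gives them for every $m$ and every pattern of multiplicities.

\begin{proposition}
Let $F$ be a symmetric entire solution of a Muirhead system. Let $Z^\circ$ be the set of points with given blocks $J_1,\dots,J_l$, all of them free. Then $F|_{Z^\circ}$ is a component of a solution of a linear first order system of size $\prod_\nu(|J_\nu|+1)$, whose coefficients are rational and regular on $Z^\circ$.
\end{proposition}

\begin{proof}
Let $Y_S$ be the average of the products of the $Y_i$, $i\in S$, over all orders. By the proof of Proposition \ref{Plat}, the elements $Y_Sf$ span $E$. So the entire functions $F_S=Y_SF$ satisfy equations $\theta_\psi F_S=\sum_Tc^\psi_{S,T}F_T$ with polynomial coefficients.

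We have $sF_S=F_{s(S)}$ for $s\in S_m$. Permutations within the blocks fix $Z^\circ$ pointwise, so $F_S|_{Z^\circ}$ depends only on the numbers $|S\cap J_\nu|$. Finally, the fields $\theta_\psi$ with $\psi=1,t,\dots,t^{l-1}$ are tangent to $Z^\circ$. By Vandermonde's determinant they form a basis of its tangent space at every point.
\end{proof}

\subsection{Unresolved questions}

\begin{question}
Theorem \ref{T1}, like the conjecture, concerns the reduced characteristic variety. We have not computed the multiplicities of its components. Do they depend on $\beta$?
\end{question}

\begin{question}
Corollary \ref{C2} characterizes the elements of $W(I)$, but does not list generators in the variables $x$. Is there a generating set with a closed form for all $m$?
\end{question}

\begin{question}
For $m\geq2$ and $c\in\frac{m-1}{2}-\{0,1,2,\dots\}$, where the series ${}_1F_1$ has poles, we have proved only the upper bound in Theorem \ref{T1}. Can a component be absent for these values?
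\end{question}

\end{document}
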